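# Pseudo-effective divisors and movable curves: a proof of duality by counting sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short proof of the theorem of Boucksom, Demailly, Păun and Peternell that the pseudo-effective cone of a projective variety is dual to the cone of strongly movable curves. If $L$ is not pseudo-effective, a curve of negative degree is obtained from one of the linear systems $|mB+jL|$, where $B$ is very ample. The argument consists of a count of monomials and a telescoping sum. Its only inputs are Bertini's theorem and the Hilbert polynomial.*

## §0 Introduction

A basic problem of birational geometry is to recognize the limits of effective divisors from their intersection numbers with curves. It was solved by Boucksom, Demailly, Păun and Peternell. The definitions are recalled in §1.

**0.1 Theorem** ([BDPP13, 0.2 and 2.2]). *Let $X$ be a complex projective variety and let $\alpha\in N^1(X)_{\mathbb R}$. The following are equivalent.*

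(i) *$\alpha$ is pseudo-effective.*

(ii) *$\alpha\cdot C\ge 0$ for every movable curve $C$.*

(iii) *$\alpha\cdot C\ge 0$ for every strongly movable curve $C$.*

Miyaoka and Mori [MM86] proved that a projective manifold is uniruled if a curve of negative canonical degree passes through its general point. This gives the best known application.

**0.2 Corollary** ([BDPP13, 0.3]). *A projective manifold whose canonical bundle is not pseudo-effective is uniruled.*

The difficulty in 0.1 lies in the implication (iii) ⇒ (i). The original proof, presented algebraically in [La04, 11.4.C], has four ingredients:

- **A.** Fujita's approximation of the volume by ample divisors on modifications ([Fu94], [DEL00]).
- **B.** The Morse inequality $\operatorname{Vol}(P-Q)\ge P^n-nP^{n-1}\cdot Q$ for nef classes.
- **C.** A second order perturbation estimate, uniform in the modification, which shows that Fujita approximations are almost orthogonal.
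- **D.** A passage to the boundary of the cone, through the continuity of the volume and the Khovanskii–Teissier inequality.

The theorem also follows quickly from the formula for the derivative of the volume due to Boucksom, Favre and Jonsson [BFJ09]. That formula rests in turn on A, B and an estimate like C. Lazarsfeld and Mustaţă [LM09] obtained A, and the differentiability of the volume, from the theory of Okounkov bodies. Boucksom's appendix to [WN19] gives a concise account of how orthogonality, differentiability and duality are related. Witt Nyström [WN19] and Tosatti [To26] extended the duality to transcendental classes, on projective and on compact Kähler manifolds respectively, by proving the transcendental form of B. We do not treat such classes.

The proof given here dispenses with B, C and D, and replaces A by an elementary inequality that we prove in full. The volume function is not used. Write a divisor which is not pseudo-effective as $L=A-B$, with $A$ and $B$ very ample. For fixed $m$, only finitely many of the systems $|mB+jL|$, $j\ge0$, are nonempty. Restrict each of them to a member of $|A|$ and to a member of $|B|$. The differences of the dimensions telescope, and show that the restrictions to $B$ are larger in total. Each system also determines a strongly movable curve, whose degrees against $A$ and $B$ measure these dimensions. One of the curves therefore satisfies $A\cdot C<B\cdot C$. The entire argument is in §3 and §4.

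Several ideas come from earlier work. Counting sections by their leading exponents is Okounkov's method [Ok96], developed in [LM09] and [KK12]. Lemma 3.3 is an explicit form of Fujita approximation for restricted linear series, for which see [ELMNP09] and [LM09, §3]. Bounds of a similar nature for $h^0$ were proved by Yuan and Zhang [YZ14] and by Chen [Ch15], using induction on fibrations. The telescoping sum is a discrete version of the integral of the formula of [BFJ09] along a ray (see 4.7). To our knowledge, the direct proof of 3.3 and the summation argument of §4 are new.

## §1 Cones of divisors and cones of curves

Varieties are reduced and irreducible, and divisors are Cartier. Throughout, $X$ is a complex projective variety of dimension $n$, not necessarily smooth, and
$$d=n-1 .$$
We write $N^1(X)_{\mathbb R}$ for the finite dimensional space of real divisor classes modulo numerical equivalence. The ample classes form a nonempty open cone in it.

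**1.1 Definition.**

(i) *The **pseudo-effective cone** $\operatorname{Psef}(X)\subset N^1(X)_{\mathbb R}$ is the smallest closed convex cone containing all effective divisors.*

(ii) *A **covering family** is an algebraic family of effective $1$-cycles over an irreducible base, whose general member is a reduced irreducible curve and whose members cover $X$. A reduced irreducible member of such a family is a **movable curve**.*

(iii) *A **strongly movable curve** is a class $\mu_*(A_1\cdots A_d)$, where $\mu:\widetilde X\to X$ is a birational morphism of projective varieties and the $A_i$ are very ample on $\widetilde X$.*

We denote by $\operatorname{ME}(X)$ and $\operatorname{SME}(X)$ the convex cones of numerical classes spanned by the curves in (ii) and (iii).

We use the following two classical theorems (see [Jo83, §6] for the first, and [Ha77, I.7], [La04, §§1.1–1.2] for the second).

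**Bertini.** *A general hyperplane section of a projective variety of dimension at least $2$ is reduced and irreducible.*

**Hilbert.** *Let $Z\subset\mathbb P^N$ be a closed subvariety of dimension $p\ge1$ and degree $\delta$. The part of degree $k$ of its homogeneous coordinate ring has dimension $\delta k^p/p!+O(k^{p-1})$. The same estimate holds for $h^0(Z,G\otimes\mathcal O(k))$, for any fixed line bundle $G$.*

The easy implications are standard.

**1.2 Proposition.** *In Theorem 0.1, one has* (i) ⇒ (ii) ⇒ (iii).

*Proof.* Let $E$ be an effective divisor. The general member of a covering family is irreducible and is not contained in $E$. All members are numerically equivalent, so $E$ is nonnegative on each of them. Passing to the closed convex cone gives (i) ⇒ (ii).

In the situation of 1.1 (iii), general members of $|A_1|,\dots,|A_d|$ meet along a reduced irreducible curve, by Bertini. This curve meets the open set where $\mu$ is an isomorphism, so it maps birationally onto its image. These images sweep out a dense subset of $X$, and their closure in the Chow variety is a covering family. Hence every strongly movable class is the class of a movable curve, and (ii) ⇒ (iii). ∎

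**1.3 Remark.** Condition (iii) of 0.1 does not change if $\widetilde X$ is required to be smooth. Indeed, suppose that $\alpha\cdot\mu_*(A_1\cdots A_d)<0$. Take a projective resolution of singularities $\nu:X'\to\widetilde X$ and a very ample divisor $G$ on $X'$. The divisors $A_i'=q\,\nu^*A_i+G$ are very ample for all integers $q\ge1$, and
$$\alpha\cdot(\mu\nu)_*(A'_1\cdots A'_d)=q^d\,\alpha\cdot\mu_*(A_1\cdots A_d)+O(q^{d-1})$$
is negative for large $q$. Resolution of singularities is needed only to meet this convention.

## §2 Main result and consequences

By 1.2, Theorem 0.1 reduces to the following statement, which is proved in §4.

**2.1 Theorem.** *If $\alpha\in N^1(X)_{\mathbb R}$ is not pseudo-effective, there is a strongly movable curve $C$ with $\alpha\cdot C<0$.*

Taking dual cones in 0.1, we get the usual geometric formulation.

**2.2 Corollary.** $\overline{\operatorname{SME}(X)}=\overline{\operatorname{ME}(X)}=\operatorname{Psef}(X)^\vee$.

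**2.3 Remark.** For smooth $X$, the statement in [BDPP13, 2.2] concerns the closed convex cone $\mathcal E_{\rm NS}$ of real Néron–Severi classes that contain a closed positive current. This cone equals $\operatorname{Psef}(X)$ by [De90], and the equality also follows from 2.1.

Indeed, $\mathcal E_{\rm NS}$ contains the effective divisors, hence contains $\operatorname{Psef}(X)$. Conversely, let $T$ be a closed positive current in the class $\alpha$, and let $\widetilde X$ be smooth in 1.1 (iii). As in [BDPP13, 1.4], pulling back local plurisubharmonic potentials defines a closed positive current $\mu^*T$. For Kähler forms $\omega_i\in c_1(A_i)$ we get
$$\alpha\cdot\mu_*(A_1\cdots A_d)=\int_{\widetilde X}\mu^*T\wedge\omega_1\wedge\dots\wedge\omega_d\ge0 .$$
So $\alpha\in\operatorname{Psef}(X)$ by 2.1 and 1.3. Thus Theorem 0.1 is proved for either definition.

## §3 The degree estimate

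In this section $n\ge2$, and a very ample divisor $B$ is fixed. For a divisor $D$ and a very ample divisor $H$, put
$$r_H(D)=h^0(X,D)-h^0(X,D-H).$$
For any $Y\in|H|$, this is the dimension of the space $H^0(X,D)|_Y$ of restrictions to $Y$. Take $Y$ reduced and irreducible. Multiplication by a section that does not vanish identically on $Y$ is then injective on restrictions, so
$$r_H(D)\le r_H(D+F)\qquad\text{if $|F|$ is base point free.}\tag{3.1}$$

We attach a curve to each linear system. Put $U=H^0(X,B)$ and $W=H^0(X,D)$, and suppose that $W\ne0$. Let $\widetilde X\subset X\times\mathbb P(W)$ be the closure of the graph of the rational map defined by $W$, and let $\mu:\widetilde X\to X$ be the projection. The Veronese and Segre maps give an embedding
$$\widetilde X\subset\mathbb P(U)\times\mathbb P(W)\subset\mathbb P(S^dU\otimes W).$$
Let $P$ be its hyperplane class.

**3.2 Definition.** *We let $C_D$ be the strongly movable curve $\mu_*(P^d)$. If $W=0$, we put $C_D=0$.*

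**3.3 Lemma.** *For every divisor $D$ and every very ample divisor $H$,*
$$d!\,r_H(D)\ \le\ H\cdot C_D\ \le\ \liminf_{k\to\infty}\ \frac{d!}{k^d}\,r_H\big(k(D+dB)\big).$$

*Proof.* We may assume $W\neq0$. Let $\Omega\subset X$ be the complement of the base locus of $W$, so that $\mu$ is an isomorphism over $\Omega$. A general $Y\in|H|$ is reduced and irreducible, and $\mu^*Y$ contains none of the finitely many components of $\widetilde X\smallsetminus\mu^{-1}(\Omega)$. As a cycle, $\mu^*Y$ is therefore the closure $\widetilde Y$ of $\mu^{-1}(Y\cap\Omega)$. By the projection formula, $H\cdot C_D=P^d\cdot\widetilde Y$ is the degree of $\widetilde Y$.

Let $V_k\subset H^0(X,k(D+dB))$ be spanned by the products of $k$ elements of $W$ and $kd$ elements of $U$. A form of degree $k$ on $\mathbb P(S^dU\otimes W)$ defines an element of $V_k$. The form vanishes on $\widetilde Y$ exactly when this element vanishes on $Y\cap\Omega$, that is, on $Y$. So $V_k|_Y$ is the part of degree $k$ of the homogeneous coordinate ring of $\widetilde Y$, and Hilbert's theorem gives
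$$H\cdot C_D=\lim_{k\to\infty}\frac{d!}{k^d}\,\dim V_k|_Y .\tag{3.4}$$
Since $\dim V_k|_Y\le r_H(k(D+dB))$, the upper bound follows.

For the lower bound, choose a smooth point $y$ of $Y$. As $B$ is very ample, there are $u_0,\dots,u_d\in U$ such that $u_0(y)\ne0$ and the $z_i=u_i/u_0$ are local coordinates on $Y$ centred at $y$. Near $y$, trivialize $\mathcal O(B)$ by $u_0$ and $\mathcal O(D)$ in any way. Nonzero sections on $Y$ then become nonzero power series in $z_1,\dots,z_d$.

For a nonzero series $f$, let $v(f)\in\mathbb N^d$ be the lexicographically smallest exponent that occurs in $f$. Then $v(fg)=v(f)+v(g)$, and series with distinct values of $v$ are linearly independent. By Gaussian elimination, $W|_Y$ has a basis $f_1,\dots,f_r$ with distinct values $v(f_\ell)$, where $r=r_H(D)$. Consider the series
$$f_\ell^{\,k}\,z^a,\qquad 1\le\ell\le r,\quad a\in\{0,1,\dots,k-1\}^d .$$
They lie in $V_k|_Y$, because $z^a$ represents $u_0^{kd-|a|}u_1^{a_1}\cdots u_d^{a_d}$. Their smallest exponents $k\,v(f_\ell)+a$ are distinct, because division by $k$ with remainder recovers $v(f_\ell)$ and $a$. Hence $\dim V_k|_Y\ge rk^d$, and (3.4) gives the lower bound. ∎

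## §4 Proof of the main theorem

We prove Theorem 2.1. If $n=1$, then $\alpha$ has negative degree and we take $C=X$. So assume $n\ge2$.

Since $\operatorname{Psef}(X)$ is closed, there is a small ample class $\eta$ such that $\alpha+\eta$ is rational and not pseudo-effective. A curve which is negative on $\alpha+\eta$ is negative on $\alpha$. After clearing denominators, we may thus assume that $\alpha$ is the class of a divisor $L$.

Write $L=A-B$ with $A$ and $B$ very ample, and use this $B$ in §3. For integers $m\ge1$ and $j\ge0$, put
$$D_{m,j}=mB+jL .$$
Choose an integer $c\ge1$ such that $L+\varepsilon B$ is not pseudo-effective for $0<\varepsilon<1/c$. Then
$$h^0(X,D_{m,j})=0\qquad\text{for } j>cm.\tag{4.1}$$
For $H\in\{A,B\}$ we can therefore form the finite sums
$$\Gamma_m=\sum_{j\ge0}C_{D_{m,j}},\qquad s_H(m)=\sum_{j\ge0}r_H(D_{m,j}),$$
and we set
$$e_H=\limsup_{m\to\infty}\ \frac{d!\,s_H(m)}{m^n}.$$

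The number $e_H$ is finite. Indeed, for $j\le cm$ the divisor $m(B+cA)-D_{m,j}=(cm-j)A+jB$ is base point free. For a fixed general $Y\in|H|$, inequality (3.1) and Hilbert's theorem then give
$$s_H(m)\le(cm+1)\,h^0\big(Y,m(B+cA)|_Y\big)=O(m^n).$$

**4.2 Lemma.** *We have $e_B=e_A+B^n/n$.*

*Proof.* Since $D_{m,j}-B=D_{m,j+1}-A$, the definition of $r_H$ gives
$$r_B(D_{m,j})-r_A(D_{m,j})=h^0(X,D_{m,j}-A)-h^0(X,D_{m,j+1}-A).$$
The sum over $j\ge0$ telescopes. By (4.1) and Hilbert's theorem,
$$s_B(m)-s_A(m)=h^0(X,mB-A)=\frac{B^n}{n!}\,m^n+O(m^{n-1}).\tag{4.3}$$
Multiply by $d!/m^n$ and take upper limits. ∎

**4.4 Lemma.** *For $H\in\{A,B\}$ and every $m\ge1$,*
$$d!\,s_H(m)\ \le\ H\cdot\Gamma_m\ \le\ e_H\,(m+n)^n .$$
*In particular, $\limsup_{m\to\infty}H\cdot\Gamma_m/m^n=e_H$.*

*Proof.* The first inequality is the sum over $j$ of the lower bounds in 3.3. For the second, let $k\ge1$ and $0\le i<k$. As $n=d+1$, we have
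$$D_{k(m+n),\,kj+i}=k(D_{m,j}+dB)+\big(iA+(k-i)B\big),\tag{4.5}$$
and the last divisor in parentheses is base point free. The integers $kj+i$ are distinct for distinct pairs $(j,i)$. So (3.1) yields
$$s_H\big(k(m+n)\big)\ \ge\ k\sum_{j=0}^{cm}r_H\big(k(D_{m,j}+dB)\big).\tag{4.6}$$
Multiply by $d!/k^n$ and let $k\to\infty$, with $m$ fixed. The upper limit of the left side is at most $e_H(m+n)^n$. The lower limit of the right side is at least $H\cdot\Gamma_m$, by the upper bound in 3.3. ∎

*End of the proof of Theorem 2.1.* If $A\cdot\Gamma_m\ge B\cdot\Gamma_m$ for all $m$, then 4.4 gives $e_A\ge e_B$. This contradicts 4.2, since $B^n>0$. Hence $L\cdot\Gamma_m<0$ for some $m$, and one of the strongly movable curves $C_{D_{m,j}}$ has negative degree against $L$. ∎

**4.7 Remark.** The formula of [BFJ09] states that the derivative of $\operatorname{Vol}(B+tL)$ is $n\,L\cdot\langle(B+tL)^{n-1}\rangle$ as long as $B+tL$ is big. If $L$ is not pseudo-effective, the volume reaches $0$ at a finite time $\tau$, so that
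$$\int_0^\tau L\cdot\langle(B+tL)^{n-1}\rangle\,dt=-\frac{B^n}{n}.$$
This explains the constant in 4.2. Identity (4.3) is the discrete counterpart of this integral. It follows directly from the definition of $r_H$, which is why no derivative has to be computed and no orthogonality estimate is needed.

**4.8 Remark.** Sections 3 and 4 use neither the smoothness of $X$ nor the characteristic of the ground field. Theorem 2.1 thus holds with the same proof over any algebraically closed field, with $\widetilde X$ allowed to be singular as in 1.1 (iii). This generality was previously obtained by combining the original argument with Takagi's version [Ta07] of Fujita approximation; see [FL17] and [Da17, §5].
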